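\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}

\newcommand{\Pw}{\mathcal{P}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\ot}{\operatorname{ot}}
\newcommand{\pat}{\operatorname{pat}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Coll}{\operatorname{Coll}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\dd}{\boldsymbol{\delta}^{1}_{2}}

\begin{document}

\title{A strong ideal on $\omega_2$ from one Woodin cardinal and sharps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if $\lambda$ is a Woodin cardinal and every subset of $\lambda$ has a sharp, then in some forcing extension the nonstationary ideal on $\omega_2$, restricted to cofinality $\omega$, is strong: its generic ultrapowers are wellfounded and send $\omega_2$ to $\omega_3$. Since a strong ideal on $\omega_2$ has the consistency strength of at least a Woodin cardinal, this determines its strength up to the sharps. The proof also shows that Martin's Maximum is consistent with a strong ideal on $\omega_2$.
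\end{abstract}

\section{Introduction}

For $\beta \in [\omega_2,\omega_3)$ and a bijection $e \colon \omega_2 \to \beta$, the \emph{canonical function} for $\beta$ is the function $g_\beta(\delta) = \ot(e[\delta])$. It is independent of $e$ on a club, and it represents $\beta$ in every generic ultrapower by a normal ideal on $\omega_2$. Following Woodin \cite{W}, a normal ideal $I$ on $\omega_2$ is \emph{weakly presaturated} if for every $I$-positive set $S$ and every $f \colon \omega_2 \to \omega_2$ there is a $\beta$ such that
$$\{\delta \in S : f(\delta) < g_\beta(\delta)\}$$
is $I$-positive. Equivalently, all the generic embeddings induced by $I$ send $\omega_2$ to $\omega_3^V$. The ideal is \emph{strong} if in addition it is precipitous. The same definitions apply at $\omega_1$. We write $S^2_0$ for the set of $\delta<\omega_2$ of cofinality $\omega$, and $J_{NS}$ for the nonstationary ideal on $\omega_2$ restricted to $S^2_0$.

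Claverie and Schindler \cite{CS} showed that a strong ideal on $\omega_1$ is equiconsistent with a Woodin cardinal. Their lower bound carries over to $\omega_2$, but there the published upper bounds are much higher. Saturated ideals are strong, and the classical constructions of saturated ideals on $\omega_2$ start from huge or almost huge cardinals (see \cite{F}). By a theorem of Shelah, such ideals concentrate on cofinality $\omega_1$. Woodin \cite{W} showed that $J_{NS}$ can nevertheless be strong, in a $\mathbb{P}_{max}$ extension of a model of $AD_{\mathbb{R}}$ + ``$\Theta$ is regular''. By work of Sargsyan \cite{Sa}, this hypothesis is consistent relative to a Woodin limit of Woodin cardinals. The combined result, which is recorded in \cite{CE}, is the best upper bound that we have found in the literature. We prove the following.

\begin{thrm}\label{main}
Suppose that $\lambda$ is a Woodin cardinal and that every subset of $\lambda$ has a sharp. Then $J_{NS}$ is strong in some forcing extension.
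\end{thrm}

The sharps exist if there is a measurable cardinal above $\lambda$. We do not know whether they can be dispensed with. We also show that $J_{NS}$ can be strong in a model of full Martin's Maximum, and we obtain strong ideals on $\Pw_{\omega_2}(\mu)$ for larger regular $\mu$. Weak presaturation of $J_{NS}$ is a strong form of the weak Chang conjecture at $\omega_2$ \cite{DK}, localized to cofinality $\omega$. For the version at cofinality $\omega_1$, which we do not treat, see \cite{E}.

The usual way to bound a function $f$ on $\omega_1$ is to find stationarily many countable sets $x\subset\beta$ with $\ot(x) > f(x \cap \omega_1)$, and then to collapse $\beta$. Such sets are obtained by adding indiscernibles to countable elementary submodels, as in \cite[Section 5]{LS}. At $\omega_2$ one would have to add uncountably many indiscernibles, and the resulting stationary set need not survive the collapse. We keep the models countable, and put into each one countably many \emph{sets of size} $\aleph_1$ whose union is long. These sets are the pieces of a rank function on a Shoenfield tree. If $\dd = \omega_2$, the ranks of such trees are unbounded in $\omega_2$. The stationary tower, together with an indiscernibility argument in the style of Martin and Solovay \cite{MS}, shows that the pieces can be added. A reflection argument then lets a single Woodin cardinal do two jobs: it supplies the long trees, and it becomes $\omega_3$.

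The connection between ideals on $\omega_2$ and long definable prewellorderings is due to Foreman and Magidor \cite{FM}, and $\dd=\omega_2$ holds in Woodin's model mentioned above. The precipitousness of our ideals comes from a theorem of Goldring \cite{G}. What we prove is the bounding.

\section{Shoenfield trees}

The \emph{pattern} of a sequence $t$ of $n$ ordinals is the set $\pat(t) = \{(k,l) \in n \times n : t(k) \leq t(l)\}$. Let $\mathcal{S}$ be the countable set of pairs $(u,\pi)$ such that $u \in \omega^{<\omega}$ and $\pi$ is the pattern of a sequence of length $|u|$.

\begin{df}
A \emph{scheme} is a nonempty set $\s \subset \mathcal{S}$ which is closed under restriction to shorter lengths. For an ordinal $\theta$, let
$$T(\s,\theta) = \{(u,t) : t \in \theta^{|u|} \text{ and } (u,\pat(t)) \in \s\},$$
a tree under coordinatewise extension. The scheme is \emph{good} if $T(\s,\omega_1)$ is wellfounded, and in that case $|\s|$ denotes the rank of the root of $T(\s,\omega_1)$.
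\end{df}

If $\s$ is good, then $T(\s,\theta)$ is wellfounded for every $\theta$, since the ordinals on an infinite branch can be collapsed to countable ordinals without changing any pattern. A \emph{ranking} of a tree is an ordinal-valued function on it which strictly decreases when a node is extended. The ordertype of the range of a ranking is greater than the rank of the root.

We will use the following statement.
\begin{itemize}
\item[$(*)$] For every $\xi < \omega_2$ there is a good scheme $\s$ with $|\s| \geq \xi$.
\end{itemize}
The next lemma is the proof of the Kunen--Martin theorem, applied to Shoenfield's tree (see \cite{Mo}).

\begin{lem}\label{km}
If $\dd = \omega_2$, then $(*)$ holds.
\end{lem}

\begin{proof}
Given $\xi<\omega_2$, let $\prec$ be a wellfounded $\boldsymbol{\Sigma}^1_2$ relation on $\omega^\omega$ in which some element has rank $\xi$. Shoenfield's construction gives a tree $\Sigma$ on $\omega\times\omega\times\omega\times\omega_1$ such that $y' \prec y$ if and only if $(y',y,v,h)$ is a branch of $\Sigma$ for some $v$ and $h$. Membership in $\Sigma$ depends on the last coordinate only through its pattern.

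Fix a bijection $(i,k) \mapsto \langle i,k\rangle$ from $\omega\times\omega$ to $\omega$ with $\langle i,k\rangle \geq i$. Read a pair $(u,t)\in\omega^n\times\omega_1^n$ as a partial description of sequences $y_i, v_i, h_i$ $(i<\omega)$, where $u(\langle i,k\rangle)$ codes $(y_i(k),v_i(k))$ and $t(\langle i,k\rangle) = h_i(k)$. Consider the pairs for which
$$(y_{i+1}\rest m,\ y_i \rest m,\ v_i \rest m,\ h_i \rest m) \in \Sigma$$
whenever all the entries involved are described. They form a tree $T(\s,\omega_1)$ for some scheme $\s$. An infinite branch would give a $\prec$-descending sequence, so $\s$ is good.

Choose a witness $(v,h)$ for each pair $y' \prec y$. A sequence $y_0 \succ \cdots \succ y_n$, with the witnesses for its consecutive pairs, determines a node of length $n$, and extending the sequence extends the node. By induction on the $\prec$-rank of $y_n$, the rank of this node is at least the $\prec$-rank of $y_n$. The case $n=0$ gives $|\s| \geq \xi$.
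\end{proof}

\section{Bounding in the Levy collapse}

We write $\Pw_{\kappa}(X)$ for the set of subsets of $X$ of size less than $\kappa$. The stationary subsets of $\Pw_{\omega_2}(\mu)$ that we can handle are those which come from stationary sets of countable families.

\begin{df}
Let $\mu \geq \omega_2$. A set $S \subset \Pw_{\omega_2}(\mu)$ is \emph{countably stationary} if
$$S^{\dagger} = \{N \in \Pw_{\omega_1}(\Pw_{\omega_2}(\mu)) : \textstyle\bigcup N \in S\}$$
is stationary.
\end{df}

\begin{lem}\label{lift}
Let $\langle z_\alpha : \alpha<\mu\rangle$ be a sequence from $\Pw_{\omega_2}(\mu)$, and let $E$ be the set of $x \in \Pw_{\omega_2}(\mu)$ which are unions of countably many $z_\alpha$ with $\alpha \in x$. Then every stationary subset of $E$ is countably stationary. In particular, every stationary subset of $S^2_0$ is a countably stationary subset of $\Pw_{\omega_2}(\omega_2)$.
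\end{lem}

\begin{proof}
Let $S \subset E$ be stationary, and let $F$ map finite sequences from $\Pw_{\omega_2}(\mu)$ into $\Pw_{\omega_2}(\mu)$. For a large regular $\theta$, choose $X \prec H(\theta)$ of size $\aleph_1$ such that $\omega_1 \subset X$, both $F$ and $\langle z_\alpha : \alpha<\mu\rangle$ are in $X$, and $x = X \cap \mu$ is in $S$. Write $x = \bigcup_n z_{\alpha_n}$ with each $\alpha_n \in x$, and let $N$ be the closure of $\{z_{\alpha_n} : n<\omega\}$ under $F$. Each member of $N$ is an element of $X$ of size at most $\aleph_1$, and so is a subset of $X$. Thus $\bigcup N = x$ and $N \in S^\dagger$. For the last sentence, take $z_\alpha=\alpha$.
\end{proof}

\begin{thrm}\label{bound}
Suppose that $(*)$ holds, that $\lambda$ is a Woodin cardinal and that every subset of $\lambda$ has a sharp. Let $\mu \in [\omega_2,\lambda)$ be regular, and let $G \subset \Coll(\mu,{<}\lambda)$ be $V$-generic. Then in $V[G]$, for every countably stationary $S \subset \Pw_{\omega_2}(\mu)$ and every $f \colon S \to \omega_2$, there is a $\beta \in [\mu,\mu^+)$ such that for every bijection $e \colon \mu \to \beta$ the set
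$$\{x \in S : f(x) < \ot(e[x])\}$$
is stationary.
\end{thrm}

\begin{remark}\label{small}
Forcing of size less than $\lambda$ preserves the Woodinness of $\lambda$. Forcing of size at most $\lambda$ preserves the statement that every subset of $\lambda$ has a sharp, since each subset of $\lambda$ in the extension lies in a set generic extension of $L[A]$ for some $A \subset \lambda$ from the ground model.
\end{remark}

\section{Proof of Theorem \ref{bound}}

The proof has three steps. Lemma \ref{pieces} shows that a good scheme in a stationary tower extension has a ranking whose pieces lie in $V$. Lemma \ref{long} uses this to find, in $V$, stationarily many countable families with long unions. The last step turns these families into values of a canonical function. Throughout this section we assume the hypotheses of Theorem \ref{bound}.

\subsection{The stationary tower}

Let $\mathbb{Q}_{<\lambda}$ be the countable stationary tower. Its conditions are the stationary subsets of $\Pw_{\omega_1}(X)$, for nonempty $X \in V_\lambda$. We need the following theorem of Woodin; see \cite[Chapter 2]{L2}.

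\begin{thrm}\label{tower}
Let $H \subset \mathbb{Q}_{<\lambda}$ be $V$-generic. In $V[H]$ there are a transitive class $M$ and an elementary embedding $j \colon V \to M$ such that the following hold.
\begin{enumerate}
\item $j(\omega_1^V) = \lambda = \omega_1^{V[H]}$.
\item For each nonempty $X \in V_\lambda$, the set $j[X]$ belongs to $M$ and is countable there. If $a \in H$ is a stationary subset of $\Pw_{\omega_1}(X)$, then $j[X] \in j(a)$.
\end{enumerate}
\end{thrm}

Conversely, suppose that $a \subset \Pw_{\omega_1}(X)$ is in $V$ and that $j[X] \in j(a)$. Then $a$ is stationary in $V$, because $j[X]$ is closed under $j(F)$ for every $F \colon X^{<\omega} \to X$ in $V$.

\subsection{Rankings with pieces in the ground model}

Let $\nu$ denote $\omega_1^V$. If $\rho$ is a function on $T(\s,\nu)$ and $s = (u,\pi) \in \s$, the \emph{$s$-piece} of $\rho$ is the function $t \mapsto \rho(u,t)$, defined on the set of $t \in \nu^{|u|}$ with pattern $\pi$.

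\begin{lem}\label{pieces}
Let $H \subset \mathbb{Q}_{<\lambda}$ be $V$-generic, and let $\s$ be a good scheme in $V[H]$. Then there are $\beta<\lambda$ and a ranking $\rho \colon T(\s,\nu) \to \beta$ each of whose pieces belongs to $V$.
\end{lem}

\begin{proof}
Let $\dot{\s} \subset V_\lambda$ be a name for $\s$. In $V$, choose $A \subset \lambda$ coding $V_\lambda$, the partial order $\mathbb{Q}_{<\lambda}$ and $\dot{\s}$. Then $H$ is $L[A]$-generic and $\s \in L[A][H]$. Since $A^{\#}$ exists, there is in $V$ an increasing sequence $\langle c_\xi : \xi \leq \nu\rangle$ of ordinals above $\lambda$ which are indiscernible in $L[A]$ for formulas with parameters from $V_\lambda \cup \{A\}$. Put $\Omega = c_\nu$. For $t \in \nu^{n}$, let $c(t) = \langle c_{t(k)} : k<n\rangle$. The map $t \mapsto c(t)$ preserves patterns and commutes with restriction.

As $\s$ is good in $V[H]$, the tree $T(\s,\Omega)$ is wellfounded, and its rank function $r$ belongs to $L[A][H]$. Let $\psi(p,u,w,\eta)$ be the following assertion about forcing over $L[A]$:
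\begin{quote}
$p$ forces that $T(\dot{\s},\Omega)$ is wellfounded and that $(u,w)$ is a node of this tree of rank $\eta$.
\end{quote}
Fix $p \in \mathbb{Q}_{<\lambda}$ and $s = (u,\pi) \in \mathcal{S}$. By indiscernibility, the truth value of $\exists \eta\, \psi(p,u,c(t),\eta)$ is the same for all $t \in \nu^{|u|}$ with pattern $\pi$. If it is true, we say that $p$ \emph{settles} $s$, and for each such $t$ we let $\varphi^p_s(t)$ be the unique witness $\eta$. The assignment $(p,s) \mapsto \varphi^p_s$ belongs to $V$.

Let $s = (u,\pi) \in \s$, and take any one $t$ with pattern $\pi$. Some $p_s \in H$ forces the value of $r(u,c(t))$, and so settles $s$. Since $p_s \in H$, it follows that
$$\varphi^{p_s}_s(t') = r(u,c(t'))$$
for \emph{every} $t'\in\nu^{|u|}$ with pattern $\pi$. Thus $(u,t) \mapsto r(u,c(t))$ is a ranking of $T(\s,\nu)$ whose pieces are in $V$.

It remains to bound the values. The set $\s$ is countable and $\lambda = \omega_1^{V[H]}$, so there is a $\gamma<\lambda$ such that every $p_s$ is in $V_\gamma$. Let
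$$W = \bigcup\{\ran(\varphi^p_s) : p \in \mathbb{Q}_{<\lambda}\cap V_\gamma,\ s \in \mathcal{S},\ p \text{ settles } s\}.$$
Then $W \in V$, and $W$ has size less than $\lambda$ in $V$. Composing our ranking with the transitive collapse of $W$ gives the required $\rho$, with $\beta = \ot(W)$.
\end{proof}

\subsection{Countable families with long unions}

The next lemma is a statement about $V$.

\begin{lem}\label{long}
Let $S \subset \Pw_{\omega_2}(\mu)$ be countably stationary, and let $f \colon S \to \omega_2$. For $\beta \in [\mu,\lambda)$, let $a_\beta$ be the set of countable $N \subset \Pw_{\omega_2}(\beta)$ such that
$$\mu \cap \textstyle\bigcup N \in S \qquad\text{and}\qquad f(\mu \cap \bigcup N) < \ot(\bigcup N).$$
Then $a_\beta$ is stationary for some $\beta \in [\mu,\lambda)$.
\end{lem}

\begin{proof}
Let $H \subset \mathbb{Q}_{<\lambda}$ be $V$-generic with $S^\dagger \in H$, and let $j \colon V \to M$ be as in Theorem \ref{tower}. Put
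$$x^* = \bigcup\{ j(z) : z \in \Pw_{\omega_2}(\mu)^V\}.$$
Since $S^\dagger \in H$, we have $x^* \in j(S)$. Let $\xi = j(f)(x^*)$, an ordinal below $\omega_2^M$. By elementarity $(*)$ holds in $M$, and $\omega_1^M = \lambda$. So there is a scheme $\s \in M$ such that $T(\s,\lambda)$ is wellfounded and its root has rank at least $\xi$. As $\lambda = \omega_1^{V[H]}$, the scheme $\s$ is good in $V[H]$.

By Lemma \ref{pieces}, there are $\beta\in[\mu,\lambda)$ and a ranking of $T(\s,\nu)$ into $\beta$ whose pieces $\varphi_s$ $(s \in \s)$ are all in $V$. Suppose that $s' = (u',\pi')$ properly extends $s = (u,\pi)$ in $\s$. Then
$$\varphi_{s'}(t) < \varphi_s(t \rest |u|) \quad\text{for all } t \in \nu^{|u'|} \text{ with pattern } \pi'.$$
This is a true statement of $V$ about two of its elements. Applying $j$, we get the same inequality for $j(\varphi_{s'})$ and $j(\varphi_s)$, for all $t \in \lambda^{|u'|}$ with pattern $\pi'$. Therefore
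$$\rho^*(u,t) = j(\varphi_{(u,\pat(t))})(t)$$
defines a ranking of $T(\s,\lambda)$. The range of $\rho^*$ has ordertype greater than $\xi$.

Now let $N^* = j[\Pw_{\omega_2}(\beta)^V]$, a countable set in $M$. Each $\ran(\varphi_s)$ belongs to $\Pw_{\omega_2}(\beta)^V$, so the range of $\rho^*$ is contained in $\bigcup N^*$. Hence $\ot(\bigcup N^*) > \xi$. Also $j(\mu) \cap j(z) = j(\mu\cap z)$ for each $z$, so $j(\mu) \cap \bigcup N^* = x^*$. Together these facts say that $N^* \in j(a_\beta)$. By the observation after Theorem \ref{tower}, $a_\beta$ is stationary in $V$.
\end{proof}

\subsection{The collapse}

We now finish the proof of Theorem \ref{bound}. Let $S$ and $f$ be given in $V[G]$. The collapse is $\lambda$-c.c.\ and ${<}\mu$-closed. So $\lambda = \mu^+$ in $V[G]$, no $\omega_1$-sequences of ordinals are added, and $S$ and $f$ belong to $V' = V[G \cap \Coll(\mu,{<}\alpha)]$ for some $\alpha<\lambda$. The set $S$ is countably stationary in $V'$. The statement $(*)$ holds in $V'$, and by Remark \ref{small} so do the hypotheses on $\lambda$. Applying Lemma \ref{long} in $V'$, fix $\beta \in [\mu,\lambda)$ such that $a_\beta$ is stationary. Since $V[G]$ is a countably closed extension of $V'$, the set $a_\beta$ is still stationary in $V[G]$.

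Working in $V[G]$, let $e \colon \mu \to \beta$ be a bijection and let $C \subset \Pw_{\omega_2}(\mu)$ be a club. For a large regular $\theta$, choose a countable $Z \prec H(\theta)$ with $e, C \in Z$ such that $N = Z \cap \Pw_{\omega_2}(\beta)$ belongs to $a_\beta$. Let
$$x = \mu \cap \textstyle\bigcup N = \bigcup (Z \cap \Pw_{\omega_2}(\mu)).$$
Then $x \in S$. By elementarity, $x$ is the union of the countable directed set $Z \cap C$, so $x \in C$. For each $z \in N$ the set $e^{-1}[z]$ belongs to $Z \cap \Pw_{\omega_2}(\mu)$, and so $z \subset e[x]$. Thus
$$f(x) < \ot(\textstyle\bigcup N) \leq \ot(e[x]).$$
As $C$ was arbitrary, the theorem is proved. \qed

\section{Applications}

\subsection{Strong ideals on $\omega_2$}

The following is due to Goldring \cite{G}. For the nonstationary ideal on $\mu$ it was first obtained from a supercompact cardinal in \cite{FMS}.

\begin{thrm}\label{gold}
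Suppose that $\kappa \leq \mu$ are regular uncountable cardinals and that $\lambda>\mu$ is a Woodin cardinal. Then $\Coll(\mu,{<}\lambda)$ forces that the nonstationary ideal on $\Pw_\kappa(\mu)$ is precipitous. In particular, it forces that the nonstationary ideal on $\mu$ is precipitous.
\end{thrm}

\begin{cor}\label{strong}
Suppose that $\lambda$ is a Woodin cardinal, that every subset of $\lambda$ has a sharp, and that $\dd=\omega_2$, or just that $(*)$ holds. Then $\Coll(\omega_2,{<}\lambda)$ forces that $J_{NS}$ is strong.
\end{cor}

\begin{proof}
By Lemmas \ref{km} and \ref{lift} and Theorem \ref{bound}, $J_{NS}$ is weakly presaturated in the extension. It is a restriction of the nonstationary ideal, so it is precipitous by Theorem \ref{gold}.
\end{proof}

To prove Theorem \ref{main} we have to force $(*)$ without using up the Woodin cardinal. We rely on two known results. The first is due to Shelah \cite[Chapter XVI]{Shf}. Its last two sentences are part of the general theory of Revised Countable Support; see \cite[Chapter X]{Shf} and \cite[Section 4.1]{LS}.

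\begin{thrm}\label{shelah}
If $\lambda$ is a Woodin cardinal, then there is a Revised Countable Support iteration $\langle P_\alpha : \alpha \leq \lambda\rangle$ of semi-proper forcings, with $P_\alpha \in V_\lambda$ for all $\alpha<\lambda$, such that $P_\lambda$ forces that $\lambda = \omega_2$ and that $NS_{\omega_1}$ is saturated. Each $P_\alpha$ preserves $\omega_1$. If $\kappa \leq \lambda$ is Mahlo and $P_\alpha \in V_\kappa$ for all $\alpha<\kappa$, then $P_\kappa$ is $\kappa$-c.c.\ and $\bigcup_{\alpha<\kappa} P_\alpha$ is dense in it.
\end{thrm}

\begin{thrm}[Woodin {\cite[Theorem 3.17]{W}}]\label{woodin}
If $NS_{\omega_1}$ is saturated and $\Pw(\omega_1)^{\#}$ exists, then $\dd = \omega_2$.
\end{thrm}

\begin{lem}\label{reflect}
Suppose that $\lambda$ is a Woodin cardinal and that every subset of $\lambda$ has a sharp. Then some partial order in $V_\lambda$ forces $(*)$.
\end{lem}

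\begin{proof}
Take the iteration given by Theorem \ref{shelah}. In the extension by $P_\lambda$, the set $\Pw(\omega_1)$ is coded by a subset of $\lambda$, so $\Pw(\omega_1)^{\#}$ exists by Remark \ref{small}. By Theorem \ref{woodin} and Lemma \ref{km}, $P_\lambda$ forces $(*)$.

For each $\xi<\lambda$, fix a name $\dot{\s}_\xi$ which $P_\lambda$ forces to be a good scheme with $|\dot{\s}_\xi| \geq \xi$. By the chain condition, we may take $\dot{\s}_\xi$ to be a $P_{h(\xi)}$-name for some $h(\xi)<\lambda$. All the models involved have the same $\omega_1$, and wellfoundedness and ranks are absolute. So $P_{h(\xi)}$ already forces that $\dot{\s}_\xi$ is good and that $|\dot{\s}_\xi| \geq \xi$.

The Mahlo cardinals are stationary below a Woodin cardinal. Choose a Mahlo $\kappa<\lambda$ such that $h(\xi)<\kappa$ and $P_\xi \in V_\kappa$ for all $\xi<\kappa$. In the extension by $P_\kappa$, the ordinal $\kappa$ is still a cardinal, and for each $\xi<\kappa$ there is a good scheme $\s$ with $|\s| \geq \xi$. Since $|\s|$ is the rank of a tree of size at most $\aleph_1$, it follows that $\kappa = \omega_2$ there. So $P_\kappa$ forces $(*)$.
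\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Force $(*)$ by Lemma \ref{reflect}. The hypotheses on $\lambda$ are preserved by Remark \ref{small}, and so Corollary \ref{strong} applies.
\end{proof}

\begin{cor}
Each of the following theories is consistent relative to the one before it.
\begin{enumerate}
\item ZFC + there is a Woodin cardinal $\lambda$ such that every subset of $\lambda$ has a sharp.
\item ZFC + $J_{NS}$ is strong.
\item ZFC + there is a strong ideal on $\omega_2$.
\item ZFC + there is a Woodin cardinal.
\end{enumerate}
\end{cor}

\begin{proof}
Only the last step needs comment. Let $I$ be a strong ideal on $\kappa=\omega_2$, let $g \subset \Coll(\omega,\omega_1)$ be generic, and let $\bar{I}$ be the normal ideal generated by $I$ in $V[g]$. Every subset of $\kappa$ in $V[g]$ is a union of $\omega_1^V$ many sets from $V$, and the same holds for functions from $\kappa$ to the ordinals. Since $I$ is $\kappa$-complete, $\Pw(\kappa)^V/I$ is dense in $\Pw(\kappa)/\bar{I}$, and a generic ultrapower of $V[g]$ by $\bar{I}$ has the same ordinals as the corresponding generic ultrapower of $V$ by $I$. Hence $\bar{I}$ is a strong ideal on $\omega_1^{V[g]}$. By \cite{CS}, this gives the consistency of a Woodin cardinal.
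\end{proof}

\subsection{Martin's Maximum}

Woodin's model satisfies fragments of Martin's Maximum. Our forcing preserves the full axiom.

\begin{cor}
Suppose that Martin's Maximum holds, that $\lambda$ is a Woodin cardinal and that every subset of $\lambda$ has a sharp. Then $\Coll(\omega_2,{<}\lambda)$ forces that Martin's Maximum holds and that $J_{NS}$ is strong.
\end{cor}

\begin{proof}
Martin's Maximum implies that $NS_{\omega_1}$ is saturated \cite{FMS}, so $\dd=\omega_2$ by Theorem \ref{woodin}, and Corollary \ref{strong} applies. The collapse is ${<}\omega_2$-directed closed, and such forcings preserve Martin's Maximum \cite{L1}.
\end{proof}

The hypotheses can be forced from a supercompact cardinal below a Woodin cardinal below a measurable cardinal. The cofinality cannot be changed here. Cox and Eskew \cite{CE} showed that if $2^{\aleph_0} \leq \aleph_2$, then a weakly presaturated ideal on $\omega_2$ concentrating on cofinality $\omega_1$ implies $\square^*_{\omega_1}$, which fails under Martin's Maximum.

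\subsection{Ideals on $\Pw_{\omega_2}(\mu)$}

\begin{cor}
Under the hypotheses of Theorem \ref{bound}, there is in $V[G]$ a stationary $E \subset \Pw_{\omega_2}(\mu)$ such that the nonstationary ideal restricted to $E$ is precipitous, and all of its generic embeddings send $\omega_2$ to $\mu^+$.
\end{cor}

\begin{proof}
In $V[G]$, the set $\Pw_{\omega_2}(\mu)$ has size $\mu$. Let $\langle z_\alpha : \alpha<\mu\rangle$ enumerate it, and define $E$ as in Lemma \ref{lift}. If $C$ is a club and $Z \prec H(\theta)$ is a countable model containing $C$ and the enumeration, then $\bigcup(Z \cap \Pw_{\omega_2}(\mu))$ belongs to $E \cap C$. So $E$ is stationary. Precipitousness follows from Theorem \ref{gold}.

For a bijection $e \colon \mu \to \beta$, the function $x \mapsto \ot(e[x])$ takes values in $\omega_2$ and represents $\beta$. So the image of $\omega_2$ is at least $\mu^+$. By Lemma \ref{lift} and Theorem \ref{bound}, for each $f \colon E \to \omega_2$ densely many conditions force $f$ to represent an ordinal below $\mu^+$. So the image is exactly $\mu^+$.
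\end{proof}

\subsection{Limitations}

In the model of Corollary \ref{strong} we have $2^{\aleph_1} = \aleph_2$, and so $\diamondsuit(S^2_0)$ holds by Shelah's theorem \cite{ShD}. Let $f(\delta)$ exceed the ordertype of the wellordering guessed at $\delta$, whenever there is one. Then $f$ exceeds each canonical function on a stationary subset of $S^2_0$. So in this model the stationary sets in the definition of weak presaturation cannot be replaced by clubs.

Some hypothesis resembling $(*)$ is also needed. The trees in $(*)$ are countable unions of sets from one fixed small family. A version of Gregory's argument \cite{Gr} shows that weak presaturation requires a family of this kind.

\begin{lem}
Suppose that $2^{\aleph_1} = \aleph_2$ and that $J_{NS}$ is weakly presaturated. Then there is a set $\mathcal{H} \subset H(\omega_2)$ of size at most $\aleph_1$ such that the countable unions of members of $\mathcal{H}$ include wellorderings of arbitrarily large ordertype below $\omega_2$. In particular, the Continuum Hypothesis fails.
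\end{lem}

\begin{proof}
Let $\langle h_\xi : \xi<\omega_2\rangle$ enumerate $H(\omega_2)$, and let $\mathcal{H}_\delta = \{h_\xi : \xi<\delta\}$. If no $\mathcal{H}_\delta$ is as required, choose $f(\delta)<\omega_2$ above the ordertypes of all wellorderings which are countable unions of members of $\mathcal{H}_\delta$. Given $\beta\in[\omega_2,\omega_3)$ and a bijection $e \colon \omega_2 \to \beta$, let $W$ be the induced wellordering of $\omega_2$. For club many $\delta$, we have $W \rest \varepsilon \in \mathcal{H}_\delta$ for all $\varepsilon<\delta$. If such a $\delta$ has cofinality $\omega$, then $W \rest \delta$ is a countable union of members of $\mathcal{H}_\delta$, and so $g_\beta(\delta) < f(\delta)$. This contradicts weak presaturation. Finally, under the Continuum Hypothesis a set of size $\aleph_1$ yields only $\aleph_1$ many countable unions.
\end{proof}

We do not know whether it is consistent, with $2^{\aleph_1}>\aleph_2$, that every function from $\omega_2$ to $\omega_2$ is bounded by a canonical function modulo $J_{NS}$.

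\begin{thebibliography}{99}

\bibitem{CS} B. Claverie and R. Schindler, Woodin's axiom $(*)$, bounded forcing axioms, and precipitous ideals on $\omega_1$, \emph{J. Symbolic Logic} 77 (2012).

\bibitem{CE} S. Cox and M. Eskew, Compactness versus hugeness at successor cardinals, arXiv:2009.14245.

\bibitem{DK} H.-D. Donder and P. Koepke, On the consistency strength of `accessible' J\'onsson cardinals and of the weak Chang conjecture, \emph{Ann. Pure Appl. Logic} 25 (1983).

\bibitem{E} M. Eskew, Weak saturation properties and side conditions, arXiv:2209.00340.

\bibitem{F} M. Foreman, Ideals and generic elementary embeddings, in \emph{Handbook of Set Theory}, Springer, 2010.

\bibitem{FM} M. Foreman and M. Magidor, Large cardinals and definable counterexamples to the continuum hypothesis, \emph{Ann. Pure Appl. Logic} 76 (1995).

\bibitem{FMS} M. Foreman, M. Magidor and S. Shelah, Martin's Maximum, saturated ideals, and non-regular ultrafilters, Part I, \emph{Ann. of Math.} 127 (1988).

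\bibitem{G} N. Goldring, The entire NS ideal on $\Pw_\kappa\mu$ can be precipitous, \emph{J. Symbolic Logic} 62 (1997).

\bibitem{Gr} J. Gregory, Higher Souslin trees and the generalized continuum hypothesis, \emph{J. Symbolic Logic} 41 (1976).

\bibitem{L1} P. Larson, Separating stationary reflection principles, \emph{J. Symbolic Logic} 65 (2000).

\bibitem{L2} P. Larson, \emph{The Stationary Tower}, University Lecture Series 32, American Mathematical Society, 2004.

\bibitem{LS} P. Larson and S. Shelah, Bounding by canonical functions, with CH, \emph{J. Math. Log.} 3 (2003).

\bibitem{MS} D. A. Martin and R. M. Solovay, A basis theorem for $\Sigma^1_3$ sets of reals, \emph{Ann. of Math.} 89 (1969).

\bibitem{Mo} Y. N. Moschovakis, \emph{Descriptive Set Theory}, second edition, American Mathematical Society, 2009.

\bibitem{Sa} G. Sargsyan, Hod mice and the Mouse Set Conjecture, \emph{Mem. Amer. Math. Soc.} 236 (2015).

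\bibitem{Shf} S. Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, 1998.

\bibitem{ShD} S. Shelah, Diamonds, \emph{Proc. Amer. Math. Soc.} 138 (2010).

\bibitem{W} W. H. Woodin, \emph{The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal}, second edition, de Gruyter, 2010.

\end{thebibliography}

\end{document}
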